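\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prob}[theo]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\wb}{\overline{w}}
\newenvironment{pf}[1][Proof]
  {\par\medskip\noindent{\bf #1:} }{\hfill$\square$\par\medskip}

\begin{document}
\title{Cup products and totally skew embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barali\'c, Prvulovi\'c, Stojanovi\'c, Vre\'cica and \v Zivaljevi\'c
\cite{BPSVZ} proved that if a closed manifold $M^n$ has a non-zero dual
Stiefel-Whitney class $\wb_k$, then a {\em totally skew} embedding
$M^n\to\R^N$ can exist only for
$$N\geq 2n+2k+1.$$
We give a simpler proof, in which their calculation with the Thom
isomorphism and the diagonal class is replaced by a single cup product.
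We recover their bounds for products of projective spaces and for several
Grassmannians, and show that the argument extends to tangent spaces at
more than two points.
\end{abstract}

\section{Introduction}

A smooth embedding $f:M^n\to\R^N$ is {\em totally skew} if the affine
tangent spaces at any two different points span an affine subspace of
dimension $2n+1$. In other words, these two spaces do not meet and share
no direction. The least $N$ for which $M$ has such an embedding is
denoted by $N(M)$.

\medskip
This invariant is due to Ghomi and Tabachnikov \cite{GT}, who proved that
$$2n+1\leq N(M^n)\leq 4n+1$$
and that $N(M^n)\geq 2n+2$ for closed manifolds. The upper bound was
shown to be nearly sharp in \cite{BPSVZ}. All the lower bounds obtained
there come from the following theorem, which is the combination of
\cite[Proposition~1 and Corollary~4]{BPSVZ}. Here
$\wb(M)=w(TM)^{-1}$ is the total dual Stiefel-Whitney class, and
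cohomology is always taken with coefficients in $\F$.

\begin{theo}\label{thm:main}
Let $M$ be a closed smooth manifold of dimension $n\geq 1$. If
$\wb_k(M)\neq 0$, then
$$N(M)\geq 2n+2k+1.$$
\end{theo}

For example (Theorem~\ref{thm:proj}), if $n=n_1+\cdots+n_s$ is the
decomposition of $n$ into distinct powers of $2$, so that $s=\alpha(n)$
is the number of ones in its binary expansion, then
$$N(\R P^{n_1}\times\cdots\times\R P^{n_s})\geq 4n-2\alpha(n)+1.$$
Barali\'c \cite{Bar} later applied Theorem~\ref{thm:main} to quasitoric
manifolds. For the family $\R P^n$, $n=2^r$, Harrison \cite{Har} states
the sharper bound $4n$ as a consequence of a non-immersion theorem of
Davis. That refinement is neither used nor reproved here.

\medskip
The heart of Theorem~\ref{thm:main} is the fact that, for the highest
non-zero dual class $b$, the class $b\times b$ remains non-zero when the
diagonal is removed from $M\times M$. The proof in \cite{BPSVZ}, the only
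one we know in the literature, finds {\em all} classes that vanish off
the diagonal. By the Thom isomorphism they are the multiples of the
diagonal class. This class is then expanded in Poincar\'e dual bases, and
the components of its multiples are compared with $b\times b$.

Our aim is to show that these steps can be omitted. A class that vanishes
off the diagonal is annihilated by every class that vanishes near the
diagonal, and so the whole matter reduces to the formula
$$(a\times 1+1\times a)(b\times b)=ab\times b+b\times ab.$$

The ingredients are old. Multiplying classes that vanish on the members
of an open cover is the cup-length argument of Lusternik-Schnirelmann
theory. The classes $a\times1+1\times a$ are the zero-divisors of Farber
\cite{Far}. That they annihilate the diagonal class is
\cite[Lemma~11.8]{MS}, which is one of the steps in \cite{BPSVZ}. Our
observation is that the annihilation can be seen without introducing the
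diagonal class, and that it suffices by itself. We keep from
\cite{BPSVZ} the bundle of Section~\ref{sec:bundle} and the use of the
classical identity $\wb_n(M)=0$.

\medskip
Sections~\ref{sec:bundle} and \ref{sec:diagonal} contain the entire proof
of Theorem~\ref{thm:main}. Sections~\ref{sec:proj} and \ref{sec:grass}
derive the principal examples of \cite{BPSVZ}, and the last section
treats more than two points.

\section{The bundle of tangents and chords}\label{sec:bundle}

Write $F_2(M)=\{(x,y)\in M\times M\mid x\neq y\}$. We say that a class
{\em vanishes on} a subspace if its restriction to that subspace is zero.

\begin{prop}\label{prop:bundle}
If $f:M^n\to\R^N$ is totally skew and $j\geq N-2n$, then
$\wb_j(M\times M)$ vanishes on $F_2(M)$.
\end{prop}

\begin{pf}
For $x\neq y$ the subspace
$$df(T_xM)+df(T_yM)+\R\cdot(f(y)-f(x))\subset\R^N$$
has dimension $2n+1$, so the sum is direct. The orthogonal complements
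of these subspaces form a bundle $\nu$ of rank $N-2n-1$ over $F_2(M)$,
and $T(F_2(M))\oplus\varepsilon^1\oplus\nu$ is trivial. Hence
$\wb(M\times M)$ restricts to $w(\nu)$, which has no terms above the rank
of $\nu$.
\end{pf}

\section{Cup products and the diagonal}\label{sec:diagonal}

Recall that if a space $X$ is the union of open sets $U$ and $V$, a class
$u$ vanishes on $U$, and a class $v$ vanishes on $V$, then $uv=0$.
Indeed, $u$ and $v$ lift to $H^*(X,U)$ and $H^*(X,V)$, so $uv$ lifts to
$H^*(X,U\cup V)=0$; see \cite[Section~3.2]{Hat}.

\begin{lema}\label{lem:key}
Let $M$ be a closed smooth manifold and let $a,b\in H^*(M)$ be
homogeneous classes with $\deg a>0$ and $ab\neq0$. Then $b\times b$ does
not vanish on $F_2(M)$.
\end{lema}

\begin{pf}
Give $M$ a Riemannian metric and let $U\subset M\times M$ be the open set
of pairs whose distance is less than the injectivity radius. Sliding
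along shortest geodesics is a homotopy between the two projections
$U\to M$, so $a\times1+1\times a$ vanishes on $U$. The sets $U$ and
$F_2(M)$ cover $M\times M$. If $b\times b$ vanished on $F_2(M)$, we would
therefore have
$$0=(a\times1+1\times a)(b\times b)=ab\times b+b\times ab.$$
This is impossible by the K\"unneth formula, since the two terms on the
right are non-zero and have different bidegrees.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:main}]
We may take $k$ maximal with $b=\wb_k(M)\neq0$. The product formula then
gives $\wb_{2k}(M\times M)=b\times b$. We have $k<n$, because an
$n$-manifold with $n\geq2$ immerses in $\R^{2n-1}$ (Whitney \cite{Whi})
and a $1$-manifold is parallelizable. By Poincar\'e duality
\cite[Proposition~3.38]{Hat} there is a class $a$ of degree $n-k>0$ with
$ab\neq0$. By Lemma~\ref{lem:key}, $\wb_{2k}(M\times M)$ does not vanish
on $F_2(M)$. By Proposition~\ref{prop:bundle}, $2k<N-2n$ for every
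totally skew embedding of $M$ in $\R^N$.
\end{pf}

\section{Products of projective spaces}\label{sec:proj}

The real and complex cases, \cite[Theorems~7 and 9]{BPSVZ}, can be
treated together.

\begin{theo}\label{thm:proj}
Let $n_1,\ldots,n_s$ be powers of $2$, not necessarily distinct, with sum
$n$. Then
\begin{align*}
N(\R P^{n_1}\times\cdots\times\R P^{n_s})&\geq 4n-2s+1,\\
N(\mathbb{C}P^{n_1}\times\cdots\times\mathbb{C}P^{n_s})&\geq 8n-4s+1.
\end{align*}
If the $n_i$ are distinct, then $s=\alpha(n)$.
\end{theo}

\begin{pf}
Call the product $X$, and put $d=1$ in the real case and $d=2$ in the
complex case. Then $\dim X=dn$,
$$H^*(X)=\F[u_1,\ldots,u_s]/(u_1^{n_1+1},\ldots,u_s^{n_s+1}),
\qquad\deg u_i=d,$$
and $w(X)=\prod(1+u_i)^{n_i+1}$; see \cite[Sections~4 and 14]{MS}. Since
$(1+u_i)^{2n_i}=1+u_i^{2n_i}=1$, we get
$\wb(X)=\prod(1+u_i)^{n_i-1}$. Its highest term is
$b=\prod u_i^{n_i-1}\neq0$, of degree $d(n-s)$. Thus
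$N(X)\geq 2dn+2d(n-s)+1$.
\end{pf}

In these examples one can take $a=u_1$ in Lemma~\ref{lem:key}, so
neither Whitney's theorem nor Poincar\'e duality is needed.

\section{Grassmann manifolds}\label{sec:grass}

Let $G=G_p(\R^m)$ be the manifold of $p$-planes in $\R^m$, of dimension
$p(m-p)$. Regard the classes $w_1,\ldots,w_p$ of its canonical bundle
$\gamma$ as the elementary symmetric polynomials in $x_1,\ldots,x_p$. By
Borel's theorem \cite{Bor},
\begin{equation}\label{eqn:borel}
H^*(G)=\F[w_1,\ldots,w_p]/(h_{m-p+1},\ldots,h_m),
\end{equation}
where $h_j$ is the part of degree $j$ of $(1+w_1+\cdots+w_p)^{-1}$, that
is, the complete symmetric polynomial. The isomorphism
$TG\oplus{\rm Hom}(\gamma,\gamma)\cong m\gamma$ gives
\begin{equation}\label{eqn:dual}
\wb(G)=\prod_{i<j}(1+x_i+x_j)^2\,\prod_i(1+x_i)^{-m}.
\end{equation}

\subsection{Unoriented planes}

We detect non-zero classes by a standard device of Schubert calculus
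(compare \cite{Sto}). Put $D=\prod_{i<j}(x_i+x_j)$ and let $I$ be the
ideal $(x_1^m,\ldots,x_p^m)$ of $\F[x_1,\ldots,x_p]$.

\begin{lema}\label{lem:test}
A symmetric polynomial $\phi$ with $\phi D\notin I$ is non-zero in
$H^*(G)$.
\end{lema}

\begin{pf}
By the bialternant formula \cite[Section~I.3]{Mac}, $h_jD$ is the
determinant with rows $(x_i^{j+p-1},x_i^{p-2},\ldots,x_i,1)$. For $j>m-p$
its first column lies in $I$. So multiplication by $D$ sends all
relations in (\ref{eqn:borel}) into $I$.
\end{pf}

\begin{theo}\label{thm:grass}
$N(G_2(\R^{2^r+2}))\geq4\cdot2^{r+1}-3$ for $r\geq1$, and
$N(G_3(\R^7))\geq43$.
\end{theo}

\begin{pf}
If $q\geq m$ is a power of $2$, then $(1+x_i)^q\equiv1$ modulo $I$, so
the exponent $-m$ in (\ref{eqn:dual}) may be replaced by $q-m$. The
highest term of the resulting polynomial is $D^2w_p^{q-m}$, of degree
$k=p(p-1+q-m)$. By Lemma~\ref{lem:test}, $\wb_k(G)\neq0$ provided that
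$D^3w_p^{q-m}\notin I$.

For $p=2$ write $t=2^r$, $m=t+2$, $q=2t$. Then
$(x_1+x_2)^3(x_1x_2)^{t-2}$ contains the monomial
$x_1^{t+1}x_2^{t-2}\notin I$. Hence $\wb_{2t-2}\neq0$ and
$N(G)\geq4t+2(2t-2)+1=8t-3$.

For $p=3$, $m=7$ take $q=8$. Setting $x_3=0$ turns $D^3$ into
$x_1^3x_2^3(x_1+x_2)^3$, so $D^3w_3$ contains $x_1^6x_2^5x_3\notin I$.
Hence $\wb_9\neq0$ and $N(G)\geq24+18+1$.
\end{pf}

\subsection{Oriented planes}

Let $\tilde G=\tilde G_p(\R^m)$ be the double cover of $G$ formed by the
oriented planes. By the Gysin sequence \cite[Section~12]{MS}, the kernel
of $H^*(G)\to H^*(\tilde G)$ is the ideal $(w_1)$. We may therefore
compute $\wb(\tilde G)$ by putting $w_1=0$ in (\ref{eqn:borel}) and
(\ref{eqn:dual}).

\begin{theo}\label{thm:oriented}
$N(\tilde G_2(\R^{2^r+2}))\geq3\cdot2^{r+1}+1$ for $r\geq2$, and
$N(\tilde G_3(\R^7))\geq41$.
\end{theo}

\begin{pf}
For $p=2$ and $m=t+2$, $t=2^r$, the quotient ring is
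$\F[w_2]/(w_2^{t/2+1})$. In it $\wb=(1+w_2)^{-t-2}=(1+w_2^2)^{-1}$. As
$t/2$ is even, $\wb_t=w_2^{t/2}\neq0$, and $N(\tilde G)\geq4t+2t+1$.

For $p=3$ and $m=7$, the relations become $h_5=0$, $h_6=w_2^3+w_3^2$ and
$h_7=w_2^2w_3$. The only non-zero relation of degree $8$ is therefore
$w_2^4+w_2w_3^2$. Since $x_1+x_2+x_3=0$, formula (\ref{eqn:dual}) reads
$\wb=(1+w_2+w_3)^{-5}$, which agrees with $(1+w_2+w_3)^3$ below degree
$16$. Thus $\wb_8=w_2w_3^2\neq0$ and $N(\tilde G)\geq24+16+1$.
\end{pf}

Theorems~\ref{thm:grass} and \ref{thm:oriented} are Theorems 11, 12, 14
and 15 of \cite{BPSVZ}. The restriction $r\geq2$ is not stated there, but
the calculation given there requires it too: the manifolds
$\tilde G_2(\R^3)=S^2$ and $\tilde G_2(\R^4)=S^2\times S^2$ have $\wb=1$.

\section{Concluding remarks}

\subsection{More than two points}

An embedding of $M^n$ is {\em $l$-skew} if the affine tangent spaces at
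any $l$ different points span an affine subspace of dimension $l(n+1)-1$;
see \cite{Stoj,BCCLZ}. An extension of Theorem~\ref{thm:main} to
conditions of this kind was suggested in \cite[Section~8.1]{BPSVZ}. Our
proof needs no description of the cohomology of the configuration space
$F_l(M)\subset M^l$ of $l$ distinct points, and so it adapts readily.

\begin{prop}\label{prop:many}
Let $b=\wb_k(M)$ be the highest non-zero dual class of a closed manifold
$M^n$. Suppose that $a_1\cdots a_{l-1}b\neq0$ for some homogeneous
classes $a_i$ of positive degree. If $M$ has an $l$-skew embedding in
$\R^N$, then
$$N\geq l(n+k+1)-1.$$
\end{prop}

\begin{pf}
The tangent spaces and the $l-1$ chords from the first point show that
$T(F_l(M))\oplus\varepsilon^{l-1}$ has a complement of rank $N-l(n+1)+1$
in $\varepsilon^N$. Suppose that this rank is less than $lk$. Then
$c=b\times\cdots\times b=\wb_{lk}(M^l)$ vanishes on $F_l(M)$. Let
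$\pi_i:M^l\to M$ be the projections and let $U$ be as in
Lemma~\ref{lem:key}. For $i<j$ the class $\pi_i^*a_i+\pi_j^*a_i$ vanishes
on $(\pi_i,\pi_j)^{-1}(U)$. These open sets and $F_l(M)$ cover $M^l$, so
$$c\,\prod_{i<j}(\pi_i^*a_i+\pi_j^*a_i)=0.$$
Expand the product and order the multidegrees lexicographically, starting
from the last coordinate. Choosing $\pi_j^*a_i$ instead of $\pi_i^*a_i$
in a factor strictly raises the multidegree. Hence exactly one term has
the highest multidegree, namely
$$b\times a_1b\times a_1a_2b\times\cdots\times a_1\cdots a_{l-1}b.$$
This term is non-zero, a contradiction.
\end{pf}

For the real product in Theorem~\ref{thm:proj} and $2\leq l\leq s+1$, the
choice $a_i=u_i$ gives $N\geq l(2n-s+1)-1$.

\subsection{An open problem}

For $k=0$ the bound of Ghomi and Tabachnikov for closed manifolds exceeds
that of Theorem~\ref{thm:main} by one, as does Harrison's bound for
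$\R P^{2^r}$. Our argument does not account for this extra dimension.

\begin{prob}{\em
Does $\wb_k(M)\neq0$ imply $N(M)\geq2n+2k+2$ for every closed manifold
$M$ of dimension $n\geq1$?}
\end{prob}

\end{document}
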